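\documentclass[12pt,paper=a4,headings=normal,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,bbm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ncr}[1]{\Vert #1\Vert_{\mathrm{cr}}}
\newcommand{\nsub}[1]{\Vert #1\Vert_{\mathrm{sub}}}

\begin{document}
\title{\Large Well-posedness of sticky reflected diffusions in the orthant with critical drift and the dynamical wetting model with $\delta$-pinning}
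\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove weak existence and uniqueness in law, from every starting point, for diffusions in $E:=[0,\infty)^n$ whose coordinates stick at zero while the other coordinates go on diffusing. On each face of $E$ the diffusion matrix may be any uniformly elliptic field of vanishing mean oscillation, with no relation between different faces. The stickiness is only measurable and the drift may be singular. We determine exactly which Lebesgue exponents of the tangential drift guarantee well-posedness: one needs $L^k_{\mathrm{loc}}$ on faces of dimension $k\ne2$, and $L^p_{\mathrm{loc}}$ with $p>2$ on faces of dimension two. In particular, the theory of critical drifts in $\R^k$ carries over in all dimensions but one. For sticky Brownian motion in the quadrant we exhibit a square integrable drift for which uniqueness in law fails. As an application we obtain a unique, conservative, reversible dynamical wetting model from every initial interface, with correlated noise and with pinning weights that depend arbitrarily on the dry region.
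\end{abstract}

\section{Introduction}

The wetting model describes an interface that lies above a hard wall and is rewarded for touching it. Its equilibrium measure has the form $\varrho\prod_i(dx_i+s\,\delta_0(dx_i))$ on $E:=[0,\infty)^n$, where $n$ is the number of lattice sites and $s>0$ is the pinning strength. The corresponding dynamics was proposed by J.-D.~Deuschel and T.~Funaki, see \cite[Sect.~15]{Fu05}. It is the system
\begin{align}\label{sde}
dX^i_t=\one_{(0,\infty)}(X^i_t)\big(\sqrt2\,dW^i_t+\beta_i(X_t)\,dt\big)+\frac1s\,\one_{\{0\}}(X^i_t)\,dt,\qquad 1\le i\le n,
\end{align}
with $\beta=\nabla\ln\varrho$. Already for $n=1$ and $\beta=0$ there is no strong solution \cite{EP14}, so one asks for weak existence and uniqueness in law.

T.~Fattler, M.~Grothaus and R.~Vo{\ss}hall \cite{FGV12,FGV16} constructed a weak solution of \eqref{sde} by Dirichlet forms. They assume that $\varrho\in C^1(E)$ and that $\sqrt\varrho$ has a square integrable gradient, and their solution starts from quasi every point. Grothaus and Vo{\ss}hall \cite{GV18} reached every starting point by a Girsanov transformation of independent sticky Brownian motions. Their drift is locally bounded, and they obtain the strong Feller property and, under a further condition, uniqueness. Bounded Lipschitz coefficients were treated earlier by C.~Graham \cite{Gr88}. For smooth domains, see \cite{GV17} on singular gradient drifts and \cite{ANPS21} on the Sobolev theory of the Wentzell problem with discontinuous coefficients.

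A Girsanov transformation changes neither the covariance nor the stickiness, and the theory for smooth domains does not cover corners. We study the general equation
\begin{align}\label{gen}
dX_t=\sqrt{2a(X_t)}\,dW_t+b(X_t)\,dt,\qquad X_t\in E.
\end{align}
Here $a(x)$ is nondegenerate in the coordinates with $x_i>0$ and vanishes in the others, and $b_i(x)\ge0$ if $x_i=0$. On a face of $E$, the tangential components of $b$ play the role of $\beta$ and the normal components play the role of $1/s$.

In $\R^k$, N.~V.~Krylov \cite{Kr21} proved weak well-posedness for $a$ of vanishing mean oscillation (VMO) and $b\in L^k$. The natural conjecture for \eqref{gen} is that the same assumptions, imposed on each face of dimension $k$, suffice. We show that this is false and that, for the tangential drift, it fails only on faces of dimension two. The reason is that the process on an edge hits points. A square integrable drift in an adjacent face can carry the process away from such a point at a rate which the equation does not detect.

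We follow the scheme of D.~W.~Stroock and S.~R.~S.~Varadhan \cite{SV79} and treat the whole of $b$, including the stickiness, as a perturbation of the diffusion in which zero is absorbing for each coordinate. The estimates for this diffusion adapt ideas of L.~Caffarelli \cite{Ca89} and L.~Simon \cite{Si97}, and the potential estimates of \cite{DKM14}, to the faces of $E$. Occupation times are bounded by Krylov's method of convex functions \cite{Kr80}. The main step is a Morrey estimate for the drift accumulated by an arbitrary weak solution. The drift in our counterexample is of the type known to violate the boundary point lemma, see M.~V.~Safonov \cite{Sa10}.

Section \ref{secana} contains the assumptions and the elliptic estimates. In Section \ref{secproc} we state the main theorem and construct solutions. Uniqueness is proved in Section \ref{secocc} and the counterexamples are given in Section \ref{secopt}. Section \ref{secapp} treats the wetting model. We obtain the following results.
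\begin{enumerate}[(i)]
\item Equation \eqref{gen} has a weak solution from every point, unique in law, if $a$ is VMO on each face and $b$ is locally in $L^k$ on faces of dimension $k\ge3$ and in $L^p$, $p>2$, on faces of dimension two. On edges, the tangential component may be in $L^1$ and the normal components in $L^p$, $p>1$. See Theorem \ref{main}.
\item The exponents for the tangential drift are optimal on every face, see Theorem \ref{counter} and Corollary \ref{iff}.
\item The process of \cite{FGV12,FGV16} can be started at every point of $\{\varrho>0\}$ and is the only weak solution. This remains true for Sobolev densities, correlated noise and general pinning weights, see Theorem \ref{rev} and Corollary \ref{wet}.
\end{enumerate}
We do not decide whether $p=1$ is admissible for the normal components on edges. The optimality in (ii) concerns general drifts and is not claimed within the class of gradients.

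\section{The analytical background}\label{secana}

Let $I:=\{1,\dots,n\}$. For $B\subset I$ the \emph{face}
\[
E_B:=\{x\in E\mid x_i>0\text{ if and only if }i\in B\}
\]
is identified with $(0,\infty)^B$. It is a \emph{$k$-face} if $\#B=k$, and $1$-faces are called \emph{edges}. Let $\lambda_B$ be Lebesgue measure on $E_B$, with $\lambda_\varnothing:=\delta_0$, and let $\lambda:=\sum_B\lambda_B$. Let $S$ be the union of the origin and the edges. We write
\[
Q_r(y):=\{x\in E\mid |x-y|_\infty<r\},\qquad r_j:=2^{-j},\qquad
\ncr f:=|f(0)|+\sum_{B\ne\varnothing}\Vert f\Vert_{L^{\#B}(E_B)}.
\]
For a matrix field $c$ on $\R^B$, let $\omega(c,r)$ be the supremum of its mean oscillation over balls of radius at most $r$. The field is VMO if $\omega(c,r)\to0$ as $r\to0$. Let $U\subset E$ be relatively open.

\begin{condition}\label{conda}
$a:U\to\R^{n\times n}$ is Borel and symmetric, and $a_{il}(x)=0$ unless $x_i,x_l>0$. For every compact $K\subset U$ there are $\Lambda\ge1$ and symmetric Borel VMO fields $a^B:\R^B\to\R^{B\times B}$, $B\ne\varnothing$, with eigenvalues in $[\Lambda^{-1},\Lambda]$, such that $(a_{il})_{i,l\in B}=a^B$ on $E_B\cap K$.
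\end{condition}

\begin{condition}\label{condb}
$b:U\to\R^n$ is Borel and $b_i\ge0$ on $\{x_i=0\}$ for $i\in I$. For every compact $K\subset U$:
\begin{enumerate}[(i)]
\item on each edge, $b_i\in L^1(E_{\{i\}}\cap K)$, and $b_l\in L^p(E_{\{i\}}\cap K)$ for $l\neq i$ and some $p>1$;
\item if $\#B=2$, then $b\in L^p(E_B\cap K)$ for some $p>2$;
\item if $\#B=k\ge3$, then $b\in L^k(E_B\cap K)$.
\end{enumerate}
\end{condition}

Condition \ref{conda} holds, for instance, if the $B\times B$ block of $a$ on each $E_B$ extends to a continuous positive definite field on $\overline{E_B}$. We set
\[
L_0u:=a:D^2u=\sum_{i,l}a_{il}\,\partial_i\partial_lu,\qquad Lu:=L_0u+b\cdot\nabla u.
\]
We split $b=b^\flat+b^\sharp$, where $b^\flat(0):=b(0)$, $b^\flat:=b_ie_i$ on the edge $E_{\{i\}}$, and $b^\flat:=0$ off $S$. After localization we shall be in the following situation, where $\eta\in(0,\frac14]$ and $\eps>0$.

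\begin{condition}\label{condloc}
$U=E$, and $a$ is given on all of $E_B$ by a field $a^B$ as in Condition \ref{conda} with $\omega(a^B,1/\eps)\le\eps$. The drift vanishes outside some $Q_1(y_0)$, $b_i\ge0$ on $\{x_i=0\}$, $\ncr b\le\eps$, and
\[
\Vert b^\sharp\Vert_{L^{\#B}(Q_r(y)\cap E_B)}\le\eps r^\eta\qquad\text{for }\#B\in\{1,2\},\ y\in E,\ r>0.
\]
\end{condition}

In this section and in Section \ref{secocc} we assume Condition \ref{condloc}. The constants $C$ depend only on $n,\Lambda,\eta$, and $\eps$ is taken sufficiently small in terms of $n,\Lambda,\eta$.

\subsection{Equations on a single face}

Put $q_1:=1$ and $q_k:=3k/4$ for $k\ge2$. We collect some known facts.

\begin{lemma}\label{ell}
Let $k=\#B\ge1$, let $\Omega\subset\R^B$ be a bounded open box, $\theta\in\{0\}\cup[1,2]$ and $g\in L^k(\Omega)$. Consider solutions $v\in C(\overline\Omega)\cap W^{2,k}_{\mathrm{loc}}(\Omega)$ of $\theta v-a^B:D^2v=g$.
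\begin{enumerate}[(i)]
\item There is a solution with any prescribed continuous boundary values.
\item $\sup|v|\le\sup_{\partial\Omega}|v|+C\Vert g\Vert_{L^{q_k}(\Omega)}$. If $\theta=0$, then $C$ also depends on the diameter of $\Omega$.
\item If $\Omega'\subset\Omega$ are concentric cubes of half sides $r\le1$ and $2r$, then
$\Vert D^2v\Vert_{L^k(\Omega')}\le C(\Vert g\Vert_{L^k(\Omega)}+r^{-1}\sup|v|)$.
\item A bounded family of solutions, with $g$ bounded in $L^k$ and with $a^B$ allowed to vary, is equicontinuous in $\Omega$. It is equicontinuous at each boundary point at which the boundary values are equicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$ this is elementary. Let $k\ge2$. For small $\eps$, $\theta\in[1,2]$ and $p\in\{q_k,k\}$ one has
\begin{align}\label{CZ}
\Vert w\Vert_{W^{2,p}(\R^B)}\le C\Vert\theta w-a^B:D^2w\Vert_{L^p(\R^B)},\qquad w\in W^{2,p}(\R^B).
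\end{align}
This is the estimate for coefficients of small mean oscillation, after rescaling; see \cite{CFL93} and \cite[Chap.~6]{Kr08}. It gives (iii) by the usual cut-off argument. Statement (iv) holds for measurable coefficients \cite[Sects.~9.8, 9.9]{GT01}. For continuous coefficients (i) is \cite[Theo.~9.30]{GT01}, and the general case follows by mollifying $a^B$ and using (iii) and (iv).

By \eqref{CZ} and the method of continuity there is $w\in W^{2,q_k}\cap W^{2,k}$ with $\theta w-a^B:D^2w=|g|\one_\Omega$. Since $q_k>k/2$, we have $\sup|w|\le C\Vert g\Vert_{L^{q_k}}$. The maximum principle \cite[Theo.~9.1]{GT01}, applied to $\pm v-w$, gives (ii) for $\theta\ge1$. For $\theta=0$, use the function $w$ for $\theta=1$ and subtract $\Lambda\sup|w|\,|x-x_0|^2$ from it, where $x_0\in\Omega$.
\end{proof}

\subsection{The resolvent of the absorbed diffusion}

Fix $\alpha:=1/(64\Lambda^2)$.

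\begin{lemma}\label{liou}
Let $A\subset I$ and $\mathcal C:=\{x\in\R^n\mid x_i\ge0\text{ for }i\in A\}$. Let $v\in C(\mathcal C)$ satisfy $|v(x)|\le C(1+|x|)^{1+\alpha}$. Suppose that on each face of $\mathcal C$ of positive dimension $v$ solves an equation $c:D^2v=0$, where the constant matrix $c$ may depend on the face and has eigenvalues in $[\Lambda^{-1},\Lambda]$. Then $v$ is affine.
\end{lemma}

\begin{proof}
By Liouville's theorem $v$ is affine on the smallest face, so we may assume that it vanishes there. A face on which exactly one coordinate $x_i$, $i\in A$, is positive is a half space. By a linear change of variables and odd reflection, $v$ is a multiple of $x_i$ on it. Subtracting these multiples, we may assume that $v$ vanishes on all such faces.

We now argue by induction on the dimension. Take a face on which two coordinates $x_i,x_l$ with $i,l\in A$ are positive, and suppose that $v$ vanishes on its boundary. Put
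\[
z:=(x_i,x_l),\qquad g:=2(x_i+x_l)-|z|,\qquad\gamma:=1+2\alpha.
\]
Then $g\ge|z|$, $|\nabla g|\le4$ and $c:D^2g\le-(\Lambda|z|)^{-1}$. Hence
\[
c:D^2g^\gamma\le\gamma g^{\gamma-1}|z|^{-1}\big(-\Lambda^{-1}+32\alpha\Lambda\big)\le-(2\Lambda)^{-1}|z|^{\gamma-2}.
\]
Also $c:D^2|x|^\gamma\le C|x|^{\gamma-2}\le C|z|^{\gamma-2}$. So $h:=|x|^\gamma+C'g^\gamma$ is a supersolution for large $C'$. It grows faster than $v$, and the maximum principle gives $|v|\le th$ for every $t>0$. Thus $v=0$ on this face.
\end{proof}

Let $\mathcal W$ be the space of $u\in C(E)$ with $u|_{E_B}\in W^{2,\#B}_{\mathrm{loc}}(E_B)$ for all $B\neq\varnothing$. For such $u$ the function $L_0u$ is defined $\lambda$-a.e., with $L_0u(0)=0$. We use the quantities
\begin{align*}
e_j(y)&:=r_j^{-1}\inf_{\ell\text{ affine}}\ \sup_{Q_{r_j}(y)}|u-\ell|,\\
P_rf(y)&:=\sum_{\#B=1}\Vert f\Vert_{L^1(Q_r(y)\cap E_B)}+r^{-1/3}\sum_{\#B\ge2}\Vert f\Vert_{L^{q_{\#B}}(Q_r(y)\cap E_B)}.
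\end{align*}
Both $e_j(y)$ and $P_r(L_0u)(y)$ scale like a gradient of $u$, and $P_rf\le Cr\sup|f|$. Let $\ell_j$ be a minimizer in the definition of $e_j(y)$. Since $Q_r(y)$ contains a cube of side $r$,
\begin{align}\label{slopes}
|\nabla\ell_{j+1}-\nabla\ell_j|\le Ce_j(y).
\end{align}

\begin{lemma}\label{step}
There is $J\in\mathbb N$, depending only on $n$ and $\Lambda$, with the following property for small $\eps$. If $u\in\mathcal W$, $L_0u$ is bounded, $y\in E$ and $j\ge J$, then
\[
e_j(y)\le\tfrac12\max_{0\le l\le J}2^{-\alpha l}e_{j-l}(y)+2^JP_{r_{j-J}}(L_0u)(y).
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $a_m,u_m,y_m$ with $J=m$ and $\eps\le1/m$. We rescale so that $r_j$ and $e_j(y_m)$ become $1$, which preserves the bound on $\omega$, and we subtract $\ell_j$. The excess at radius $2^l$ is then at most $2^{1+\alpha l}$ for $l\le m$. By \eqref{slopes},
\[
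|u_m(x)|\le C(1+|x-y_m|)^{1+\alpha}\quad\text{on }Q_{2^m}(y_m).
\]
Moreover, the $L^{q_k}$-norm of $L_0u_m$ on each $k$-face of $Q_{2^m}(y_m)$ is at most $2^{-2m/3}$.

Along a subsequence each coordinate of $y_m$ converges in $[0,\infty]$. Let $A$ be the set of indices with a finite limit. After a translation in the other coordinates, $y_m$ converges and the domains exhaust the cone $\mathcal C$ of Lemma \ref{liou}. Along a further subsequence, the coefficients on each face of $\mathcal C$ converge locally in measure to a constant matrix $c$.

We show by induction on the dimension that a subsequence of $(u_m)$ converges locally uniformly on the closure of each face. This is clear for a vertex. On a box $\Omega$ in a face of positive dimension, let $v_m$ solve the homogeneous equation with the boundary values of $u_m$. Then $u_m-v_m\to0$ uniformly by Lemma \ref{ell}(ii). By Lemma \ref{ell}(iv) and the induction hypothesis, $(v_m)$ is equicontinuous in $\Omega$ and at those boundary points near which $\partial\Omega$ lies in the boundary of the face. Exhausting the face by boxes proves the claim. By Lemma \ref{ell}(iii), the limit $v$ solves $c:D^2v=0$ on each face.

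By Lemma \ref{liou}, $v$ is affine. So the excess of $u_m$ on $Q_1(y_m)$ tends to zero, although it equals $1$.
\end{proof}

For $n\ge2$ let $\rho(y)$ be the minimum of $1$ and the second largest coordinate of $y$. This function is $1$-Lipschitz for $|\cdot|_\infty$ and vanishes exactly on $S$. Put
\[
\nsub f:=|f(0)|+\sum_{B\ne\varnothing}\Vert f\Vert_{L^{q_{\#B}}(E_B)}.
\]

\begin{theorem}\label{res}
Let $\theta\in[1,2]$ and let $f$ be a bounded Borel function with bounded support. There is $u\in\mathcal W\cap C_b^{1,\alpha}(E)$ with $\theta u-L_0u=f$ $\lambda$-a.e.\ and with the following properties.
\begin{enumerate}[(i)]
\item $|u|\le C\nsub f$ and $|\nabla u(y)|\le C\nsub f+C\sum_{j\ge0}P_{r_j}f(y)$ for all $y\in E$.
\item If $n\ge3$ and $f$ vanishes on all faces of dimension at most two, then
\[
|\nabla u(y)|\le C\nsub f+C\sum_{j\ge0}\min\big\{1,(\rho(y)/r_j)^\alpha\big\}\,P_{r_j}f(y).
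\]
\item $|b^\flat\cdot\nabla u|\le C|b^\flat|\,\nsub{f\one_S}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $u(0):=f(0)/\theta$ and proceed by induction on $\#B$. Extend $u$ continuously from the boundary of $E_B$ to $\overline{E_B}$ without increasing its supremum norm. Solve the equation in $(0,R)^B$ with these boundary values and let $R\to\infty$ along a subsequence. By Lemma \ref{ell} this gives $u\in\mathcal W$ with
\begin{align}\label{supface}
\sup_{\overline{E_B}}|u|\le C\nsub{f\one_{\overline{E_B}}}\qquad\text{for all }B\subset I.
\end{align}

Fix $y$ and put $m_j:=\max_{0\le l\le j}2^{-\alpha l}e_{j-l}(y)$. Then $m_j\le C\sup|u|$ for $j<J$. For $j\ge J$ we have $m_j=\max\{e_j(y),2^{-\alpha}m_{j-1}\}$, so Lemma \ref{step} gives
\[
m_j\le\max\big\{2^{-\alpha}m_{j-1},\,2^{J+1}P_{r_{j-J}}(L_0u)(y)\big\}.
\]
Since $P_r(L_0u)\le P_rf+Cr\sup|u|$, we obtain
\begin{align}\label{excess}
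e_j(y)\le C2^{-\alpha j}\nsub f+C\sum_{l=0}^j2^{-\alpha(j-l)}P_{r_l}f(y).
\end{align}
As $f$ is bounded, $e_j(y)=O(2^{-\alpha j})$ uniformly in $y$. By Campanato's criterion $u\in C_b^{1,\alpha}(E)$, and by \eqref{slopes}
\begin{align}\label{tele}
|\nabla u(y)|\le|\nabla\ell_j|+C\sum_{l\ge j}e_l(y)\qquad\text{for all }j\ge0.
\end{align}
Taking $j=0$ proves (i).

In (ii), $u$ vanishes on all faces of dimension at most two by \eqref{supface}. Hence $\nabla u=0$ on $S$. If $\rho(y)\ge\frac12$, then (ii) follows from (i). Otherwise choose $j\ge0$ with $r_j/2<2\rho(y)\le r_j$, and let $y'\in S$ be obtained from $y$ by keeping only a largest coordinate. Let $y'_{(i)}$ be $y'$ with its $i$-th coordinate increased by $r_j/2$. The points $y'$ and $y'_{(i)}$, $i\in I$, lie in $Q_{r_j}(y)$, and $u$ vanishes at all of them. Therefore $|\nabla\ell_j|\le Ce_j(y)$. Inserting \eqref{excess} in \eqref{tele} gives (ii).

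On the edge $E_{\{i\}}$ we have $a_{ii}\partial_i^2u=\theta u-f$. Together with \eqref{supface} this gives $|\partial_iu|\le C\nsub{f\one_S}$ on the closed edge, which is (iii).
\end{proof}

\section{The associated Markov process}\label{secproc}

Fix relatively open sets $U_m\uparrow U$ whose closures are compact subsets of $U$.

\begin{definition}
A \emph{weak solution} of \eqref{gen} consists of a filtered probability space, an $n$-dimensional Brownian motion $W$ and a continuous adapted $U$-valued process $(X_t)_{t<\zeta}$. The life time $\zeta$ is the limit of the exit times $\tau_m$ from $U_m$. For $t<\zeta$ we require that $\int_0^t|b(X_v)|\,dv<\infty$ and that \eqref{gen} holds. \emph{Uniqueness in law} means that the starting point determines the law of $X_{\cdot\wedge\tau_m}$ for every $m$.
\end{definition}

No Markov property and no bound on occupation times is assumed in this definition.

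\begin{theorem}\label{main}
Suppose that Conditions \ref{conda} and \ref{condb} hold. For every $x\in U$, equation \eqref{gen} has a weak solution starting at $x$, and it is unique in law. These solutions form a strong Markov process, which almost surely spends zero time in any given $\lambda$-null set.
\end{theorem}

The proof is completed in Section \ref{secocc}. We first construct solutions. The next lemma is Krylov's convex function argument.

\begin{lemma}\label{convex}
Let $g\ge0$ be continuous on $\R^k$ with support in a cube of half side $r$. On the concentric closed cube of half side $2r$ there is a smooth convex function $z$ with
\[
|z|\le Cr\Vert g\Vert_{L^k},\qquad|\nabla z|\le C\Vert g\Vert_{L^k},\qquad c:D^2z\ge(\det c)^{1/k}g
\]
for all symmetric matrices $c\ge0$.
\end{lemma}

\begin{proof}
Let $g\ne0$. On the concentric closed ball of radius $4\sqrt k\,r$ choose a smooth positive $\tilde g\ge g$ with $\Vert\tilde g\Vert_{L^k}\le2\Vert g\Vert_{L^k}$. Let $z$ be the smooth convex solution of $\det D^2z=\tilde g^k$ with zero boundary values \cite{CNS84}. Aleksandrov's estimate \cite[Lemma 9.2]{GT01} bounds $z$, and convexity then bounds $\nabla z$ on the smaller cube. Finally, $c:D^2z\ge k(\det c\,\det D^2z)^{1/k}$.
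\end{proof}

For the rest of this section $U=E$, the matrix $a$ is given on each face by a Borel field with eigenvalues in $[\Lambda^{-1},\Lambda]$, and all drifts are Borel with $b_i\ge0$ on $\{x_i=0\}$. Let $y^+$ denote the coordinatewise positive part of $y$. For $\delta\in[0,1]$ we consider the equation
\begin{align}\label{visc}
dY_t=\sqrt{2(a(Y_t^+)+\delta\,\mathrm{Id})}\,dW_t+b(Y_t^+)\,dt,\qquad Y_0\in E,
\end{align}
in $\R^n$. Solutions of \eqref{gen} solve \eqref{visc} with $\delta=0$.

\begin{lemma}\label{kry}
For compact $K\subset E$ there is $C_K$, depending only on $n$, $\Lambda$ and the diameter of $K$, with the following property. Suppose that $|b|\le M+h$, where $M$ is a constant, $h$ vanishes outside $K$ and $C_K\ncr h\le\frac12$. Then solutions of \eqref{visc} do not explode, $\Ex\int_0^\infty e^{-t}|b(Y_t^+)|\,dt\le2M+1$, and
\begin{align}\label{kryest}
\Ex\int_0^\infty e^{-t}|g(Y_t^+)|\,dt\le2(1+M)\,C_{K'}\ncr g
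\end{align}
for every Borel function $g$ vanishing outside a compact set $K'$.
\end{lemma}

\begin{proof}
Let $\tau$ be a stopping time up to which $Y$ and $\int_0^\cdot|b(Y^+)|\,dt$ are bounded, and put $T:=\Ex\int_0^\tau e^{-t}|b(Y_t^+)|\,dt$. Let $B\neq\varnothing$, and let $g$ and $z$ be as in Lemma \ref{convex}, for a cube in $\R^B$ containing the projection of $K'$. Let $\chi\ge0$ be a smooth cut-off, equal to $1$ on that cube and supported in the doubled cube. When $Y^+\in E_B$, the $B\times B$ block of the diffusion matrix is at least $\Lambda^{-1}\mathrm{Id}$. It\^o's formula for $e^{-t}(\chi z)((Y^i_t)_{i\in B})$ therefore gives
\[
\Ex\int_0^\tau e^{-t}(g\one_{E_B})(Y_t^+)\,dt\le C\Vert g\Vert_{L^{\#B}}(1+T).
\]
This bound on a measure extends from continuous to Borel functions. Summing over the faces, we get $\Ex\int_0^\tau e^{-t}|g(Y^+_t)|\,dt\le C_{K'}\ncr g(1+T)$. With $g=h$ we find $T\le M+\frac12(1+T)$, so $T\le2M+1$. Since the diffusion matrix is bounded, this excludes explosion. Now let $\tau\uparrow\infty$.
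\end{proof}

\begin{proposition}\label{exist}
Let $b$ be bounded outside a compact set $K$, with $\ncr{b\one_K}<\infty$. Let $b^m=b$ outside $K$, $\ncr{b^m-b}\to0$, $\delta_m\to0$ and $x_m\to x$. Let $Y^m$ solve \eqref{visc} with $b^m$ and $\delta_m$, starting at $x_m$. Then the laws of the $Y^m$ are tight, and every limit point is the law of a weak solution of \eqref{gen} starting at $x$. In particular, such a solution exists for every $x\in E$.
\end{proposition}

\begin{proof}
For large $M$ we have $|b^m|\le M+h_M+|b^m-b|$, where $h_M:=|b|\one_{\{|b|>M\}}$ vanishes outside $K$ and $\ncr{h_M}\to0$ as $M\to\infty$. Hence \eqref{kryest} holds with constants independent of $m$ for large $m$. For each large $M$, the drift part of $Y^m$ is thus the sum of an $M$-Lipschitz path and a path whose expected variation on $[0,t]$ is at most $C_t(\ncr{h_M}+\ncr{b^m-b})$. The martingale parts have bounded diffusion matrices. This proves tightness.

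It\^o's formula and the sign condition give $\Ex[\min\{Y^{m,i}_t,0\}^2]\le2\delta_mt$. So any limit $X$ takes values in $E$. It satisfies \eqref{kryest} for continuous $g$, and hence for Borel $g$. Let $\varphi\in C_c^\infty(\R^n)$. The drift of $\varphi(Y^m)$ differs from $L\varphi((Y^m)^+)$ by at most
\[
C\delta_m+C|b^m-b|((Y^m)^+)+C\big(1+|b|((Y^m)^+)\big)\min\{1,|Y^m-(Y^m)^+|\}.
\]
By \eqref{kryest} and the splitting $|b|\le M+h_M$, the expected integral of this expression over $[0,t]$ tends to zero. The function $L\varphi$ can be approximated in $\ncr\cdot$ by continuous functions on $E$ with a common compact support, because $\lambda$ is a Radon measure. By \eqref{kryest} we may therefore pass to the limit, and $\varphi(X_t)-\int_0^tL\varphi(X_v)\,dv$ is a martingale. Thus $X$ is a weak solution on a suitable extension of its probability space.

For the last claim take $b^m:=b\one_{\{|b|\le m\}}$ and $\delta_m:=1/m$. Then \eqref{visc} is nondegenerate with bounded measurable coefficients, and it has a weak solution by \cite[Theo.~2.6.1]{Kr80}.
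\end{proof}

\section{Analysis of the stochastic process by its occupation measure}\label{secocc}

We assume Condition \ref{condloc} again. Let $X$ be any weak solution starting at $x$, let $\theta\in[1,2]$, and define the measures $G$ and $\nu$ by
\[
G(f):=\Ex\int_0^\infty e^{-\theta t}f(X_t)\,dt,\qquad\nu:=|b^\sharp|\,G.
\]
By Lemma \ref{kry} we have $G\ll\lambda$ and $G(|b|)\le1$. It\^o's formula gives
\begin{align}\label{adj}
G(\theta\varphi-L\varphi)=\varphi(x),\qquad\varphi\in C_b^2(E).
\end{align}

\begin{lemma}\label{local}
Let $0<r\le1$, $y\in E$ and
\[
\Gamma(y,r):=r^{-1}G(Q_{2r}(y))+G(|b|\one_{Q_{2r}(y)})+r\one_{Q_{2r}(y)}(x).
\]
If $B\ne\varnothing$ and $g$ vanishes outside $Q_r(y)\cap E_B$, then $G(|g|)\le C\ncr g\,\Gamma(y,r)$. Moreover, $G(\{w\in E\mid0<w_i<r\})\le Cr$ for $i\in I$.
\end{lemma}

\begin{proof}
It suffices to treat continuous $g\ge0$ on $\R^B$. Apply \eqref{adj} to $\chi z$, where $z$ is the function of the coordinates in $B$ given by Lemma \ref{convex}. The cut-off $\chi\ge0$ equals $1$ on $Q_r(y)$, is supported in $Q_{2r}(y)$ and satisfies $r|\nabla\chi|+r^2|D^2\chi|\le C$. The term $\chi L_0z$ is nonnegative on $E$ and at least $g/\Lambda$ on $Q_r(y)\cap E_B$. The remaining terms contribute at most $C\ncr g\,\Gamma(y,r)$.

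For the second claim apply \eqref{adj} to $\psi(w_i)$, where $\psi''\le-\one_{[0,r]}$, $0\le\psi'\le2r$ and $0\le\psi\le4r^2$.
\end{proof}

The second derivatives of the function $u$ of Theorem \ref{res} may blow up at the corners. Nevertheless \eqref{adj} applies to it.

\begin{proposition}\label{ito}
For $f$ and $u$ as in Theorem \ref{res} we have $G(f)=u(x)+G(b\cdot\nabla u)$.
\end{proposition}

\begin{proof}
Extend $u$ to $\R^n$, one coordinate at a time, by
\begin{align}\label{refl}
u(\dots,-t,\dots):=2u(\dots,0,\dots)-u(\dots,t,\dots),\qquad t>0.
\end{align}
The extension belongs to $C_b^{1,\alpha}(\R^n)$. Let $u_\delta$ be its convolution with a product of even mollifiers supported in $(-\delta,\delta)$. Then $u_\delta\to u$ in $C_b^1$ and $|D^2u_\delta|\le C\delta^{\alpha-1}$. In this proof $C$ may depend on $f$. By \eqref{refl}, mollification in the $i$-th variable does not change the values on $\{w_i=0\}$. So $u_\delta|_{E_B}$ is the mollification of $u|_{\R^B}$ in the coordinates of $B$ alone. In view of \eqref{adj}, it remains to show that $G(|L_0u_\delta-L_0u|\one_{E_B})\to0$ for each $B\ne\varnothing$.

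Let $k=\#B$ and $t(y):=\min\{1,\min_{i\in B}y_i\}$. For $l\ge3$ choose a maximal $r_l$-separated subset $\mathcal Y_l$ of $\{y\in E_B\mid4r_l<t(y)\le8r_l\}$. The cubes $Q_{r_l}(y)$, $y\in\mathcal Y_l$, $l\ge3$, cover $E_B$. For fixed $l$ the doubled cubes have bounded overlap, and for $l\ge4$ they lie in $\bigcup_{i\in B}\{0<w_i<10r_l\}$. By Lemma \ref{local},
\begin{align}\label{whit}
\sum_{y\in\mathcal Y_l}\Gamma(y,r_l)\le C.
\end{align}
Let $y\in\mathcal Y_l$. Apply Lemma \ref{ell}(iii) to $u$ minus its first order Taylor polynomial at $y$. It shows that the tangential Hessian of $u$ has norm at most $Cr_l^\alpha$ in $L^k(Q_{2r_l}(y)\cap E_B)$. Consequently
\[
\Vert L_0u_\delta-L_0u\Vert_{L^k(Q_{r_l}(y)\cap E_B)}\le Cr_l^\alpha\qquad\text{for all }\delta.
\]
For $\delta<r_l$ this follows from the properties of convolution, and for $\delta\ge r_l$ from $|D^2u_\delta|\le C\delta^{\alpha-1}$. For each fixed cube the left side tends to zero as $\delta\to0$. Lemma \ref{local}, \eqref{whit} and dominated convergence complete the proof.
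\end{proof}

We record some consequences of H\"older's inequality. Let $r\le1$, and let $f$ vanish outside $Q_r(z)\cap E_B$, where $k=\#B\ge2$. With $\psi_j(y):=\Vert f\Vert_{L^k(Q_{r_j}(y)\cap E_B)}$ we have
\begin{align}
\nsub f&\le Cr^{1/3}\ncr f,\label{H1}\\
P_{r_j}f&\le C(r/r_j)^{1/3}\ncr f\,\one_{Q_{2r_j}(z)}&&\text{if }r_j\ge r,\label{H2}\\
P_{r_j}f&\le C\psi_j\le C\ncr f\,\one_{Q_{2r}(z)}&&\text{if }r_j<r.\label{H3}
\end{align}
For bounded $f$ of this kind, Proposition \ref{ito} and Theorem \ref{res}(iii) give
\begin{align}\label{basic}
G(f)\le|u(x)|+\int|\nabla u|\,d\nu.
\end{align}

\begin{proposition}\label{morrey}
$\nu(Q_r(y))\le Cr^\eta$ for all $y\in E$ and $r>0$.
\end{proposition}

\begin{proof}
On faces of dimension at most two the bound follows from \eqref{kryest} and Condition \ref{condloc}. So let $n\ge3$. Fix $\kappa\in(0,1)$ and put
\[
\phi(r):=\max\{r,\kappa\}^\eta,\qquad M:=\sup_{y\in E,\,r>0}\frac{\nu(Q_r(y))}{\phi(r)}<\infty.
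\]
The function $\phi$ is nondecreasing and $\phi(r)r^{-1/4}$ is nonincreasing. We bound $M$ independently of $\kappa$.

\emph{Step 1: decay away from $S$.} We claim that
\begin{align}\label{decay}
\nu(Q_r(y))\le C(1+M)\,(r/t)^{1/4}\phi(t)\qquad\text{for }0<r\le t\le\rho(y).
\end{align}
Fix $y$, write $\nu_j:=\nu(Q_{r_j}(y))$, and set
\[
T_l:=r_l^{1/3}+\sum_{j=-1}^l2^{-(l-j)/3}\nu_j,\qquad l\ge-1.
\]
Then $T_l=2^{-1/3}T_{l-1}+\nu_l$ and $T_l\le C(1+M)\phi(r_l)$. Apply \eqref{basic} and Theorem \ref{res}(i) to $f=\one_{Q_{r_l}(y)\cap E_B}$, where $l\ge0$ and $\#B\ge2$. Here $\ncr f\le Cr_l$, and $P_{r_j}f\le Cr_j\one_{Q_{2r_l}(y)}$ for $j>l$. With \eqref{H1} and \eqref{H2} we obtain
\[
r_l^{-1}G(Q_{r_l}(y)\setminus S)\le CT_{l-1}.
\]
If $2r_l\le\rho(y)$, then $l\ge1$ and $Q_{2r_l}(y)$ does not meet $S$. Hence $\Gamma(y,r_l)\le CT_{l-1}$, and Lemma \ref{local} gives $\nu_l\le C\eps T_{l-1}$. For such $l$ and small $\eps$,
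\[
T_l\le(2^{-1/3}+C\eps)T_{l-1}\le2^{-1/4}T_{l-1}.
\]
Iterating from the first such $l$ proves \eqref{decay} for $t=\rho(y)$. The general case follows since $\phi(t)t^{-1/4}$ is nonincreasing.

\emph{Step 2: faces of dimension $k\ge3$.} Let $\#B=k\ge3$, $r\le1$, and let $f$ be a bounded truncation of $|b|\one_{Q_r(z)\cap E_B}$, so that $\ncr f\le\eps$. We use \eqref{basic} and Theorem \ref{res}(ii). By \eqref{H1} and \eqref{H2}, the term $\nsub f$ and the scales $r_j\ge r$ contribute at most $C\eps(1+M)\phi(r)$.

Put $t(y):=\min\{\rho(y),r\}$. The sum of $\min\{1,(\rho(y)/r_j)^\alpha\}$ over the scales with $t(y)/2<r_j<r$ is bounded by $C$. By \eqref{H3} these scales contribute at most $C\eps\nu(Q_{2r}(z))\le C\eps M\phi(r)$.

For the remaining scales, $2r_j\le t(y)$, we use
\[
\psi_j(y)\le\eps\Big(\frac{r_j}{t(y)}\Big)^{\frac1{8(k-1)}}\one_{Q_{2r}(z)}(y)+\eps^{1-k}\Big(\frac{t(y)}{r_j}\Big)^{1/8}\psi_j(y)^k.
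\]
Indeed, if $\psi_j(y)$ exceeds the first term, then it is bounded by the second. The first term contributes at most $C\eps M\phi(r)$. If $2r_j\le t(y)$ and $w\in Q_{r_j}(y)$, then $r_j\le t(w)$ and $t(y)\le2t(w)$. By Fubini's theorem and \eqref{decay}, the second term contributes at most
\[
C\eps^{1-k}\int f(w)^k\sum_{r_j\le t(w)}\Big(\frac{t(w)}{r_j}\Big)^{1/8}\nu(Q_{r_j}(w))\,\lambda_B(dw)\le C\eps(1+M)\phi(r).
\]

Removing the truncation and summing over all faces, we get $\nu(Q_r(z))\le C\eps(1+M)\phi(r)$ for $r\le1$. Since $\nu(E)\le1$, it follows that $M\le1+C\eps(1+M)$. Thus $M\le C$, and we let $\kappa\to0$.
\end{proof}

\begin{proposition}\label{uniq}
Under Condition \ref{condloc}, equation \eqref{gen} has exactly one solution in law from every $x\in E$, and this law depends continuously on $x$.
\end{proposition}

\begin{proof}
Existence is given by Proposition \ref{exist}. Let $G^1,G^2$ be the occupation measures of two solutions starting at $x$. Put $D:=G^1-G^2$, $\tilde\nu:=|b^\sharp|\,|D|$ and
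\[
M:=|D|(|b^\flat|)+\sup_{y\in E,\,r>0}r^{-\eta}\,\tilde\nu(Q_r(y)).
\]
By Proposition \ref{morrey}, $M<\infty$. Also $\tilde\nu(E)=\tilde\nu(Q_1(y_0))\le M$.

Let $f\ge0$ be bounded with bounded support. Apply Proposition \ref{ito} to $f\cdot dD/d|D|$ for both solutions and subtract. By Theorem \ref{res}(i) and (iii),
\begin{align}\label{diff}
|D|(f)=D(b\cdot\nabla u)\le CM\nsub f+C\sum_{j\ge0}\int P_{r_j}f\,d\tilde\nu.
\end{align}
By monotone convergence the resulting bound also holds for unbounded $f$.

If $f$ vanishes off $S$, then Fubini's theorem gives $\int P_{r_j}f\,d\tilde\nu\le Mr_j^\eta\ncr f$. Hence $|D|(f)\le CM\ncr f$. In particular,
\[
|D|(|b^\flat|)\le C\eps M,\qquad\tilde\nu(Q_r(z)\cap S)\le C\eps Mr^\eta.
\]
Next let $f=|b|\one_{Q_r(z)\cap E_B}$ with $k=\#B\ge2$ and $r\le1$. By \eqref{H1} and \eqref{H2}, the first term in \eqref{diff} and the scales $r_j\ge r$ contribute at most $C\eps Mr^\eta$. For $r_j<r$, Fubini's theorem gives $\int\psi_j^k\,d\tilde\nu\le\eps^kMr_j^\eta$. By H\"older's inequality,
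\[
\int\psi_j\,d\tilde\nu\le(\eps^kMr_j^\eta)^{1/k}\,\tilde\nu(Q_{2r}(z))^{1-1/k}\le C\eps M(r_j/r)^{\eta/k}r^\eta,
\]
which is summable over these scales. So $\tilde\nu(Q_r(z))\le C\eps Mr^\eta$ for $r\le1$. The same holds for $r>1$, because $\tilde\nu$ is carried by $Q_1(y_0)$.

We conclude that $M\le C\eps M$, so $M=0$, and \eqref{diff} gives $D=0$. This holds for all $\theta\in[1,2]$. By uniqueness of Laplace transforms, the two solutions have the same one-dimensional distributions. By Proposition \ref{exist} these depend continuously on $x$. Uniqueness in law follows by conditioning, as in \cite[Sect.~6.2]{SV79}, and Proposition \ref{exist} then gives continuity of the law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y\in U$. Choose $\Lambda$, the fields $a^B$ and the exponents $p$ for a compact neighborhood of $y$. Choose $\eta\in(0,\frac14]$ with $\eta\le1-k/p$ for the exponents in Condition \ref{condb}(i), $k=1$, and (ii), $k=2$. Up to its exit from $Q_1(y/R)$, the process $X_{R^2t}/R$ solves \eqref{gen} with the coefficients
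\[
a^B(R\,\cdot)\qquad\text{and}\qquad R\,b(R\,\cdot)\one_{Q_1(y/R)}.
\]
Scaling preserves the $L^k$-norm on $k$-faces. By H\"older's inequality, these coefficients therefore satisfy Condition \ref{condloc} for small $R$.

A solution stopped on leaving $Q_R(y)$ can be continued by the measurable family of Proposition \ref{uniq}. Hence its stopped law is determined by its starting point. Cover $\overline{U_m}$ by finitely many such cubes. Conditioning at successive exit times, as in \cite[Sect.~6.6]{SV79}, shows that the law of $X_{\cdot\wedge\tau_m}$ is unique. This argument uses only the continuity of the paths, and not the boundedness of $b$.

For existence, apply Proposition \ref{exist} to the fields $a^B$ belonging to $\overline{U_m}$ and to the drift $b\one_{\overline{U_m}}$, and stop at $\tau_m$. By uniqueness the stopped laws are consistent, so they define a solution up to $\zeta$. By Proposition \ref{exist} they are measurable in $x$. The strong Markov property follows from uniqueness \cite[Sect.~6.2]{SV79}, and the last assertion follows from \eqref{kryest}.
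\end{proof}

\section{Optimality of the conditions on the drift}\label{secopt}

Both examples below are of the special form \eqref{sde}, with arbitrary $s>0$. The first is the classical one.

\begin{theorem}\label{counter}
\begin{enumerate}[(i)]
\item Let $n\ge2$. There is a field $\beta$ with compact support in $(0,\infty)^n$, lying in $L^p$ for all $p<n$, such that \eqref{sde} has no weak solution from some point.
\item Let $n=2$ and $y:=(1,0)$. There is a compactly supported $\beta\in L^2((0,\infty)^2)$, vanishing on $\partial E$ and bounded outside each neighborhood of $y$, such that \eqref{sde} has two weak solutions starting at $y$ with different laws.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $y\in(0,\infty)^n$. Put $\beta(x):=-(n+1)(x-y)/|x-y|^2$ for $x\ne y$ in a small ball around $y$, and $\beta:=0$ otherwise. Let $X$ be a solution starting at $y$, and $\tau$ its exit time from the ball. By the occupation times formula for $X^1$, it spends zero time at $y$ before $\tau$. It\^o's formula then gives $\Ex|X_{t\wedge\tau}-y|^2=-2\,\Ex(t\wedge\tau)<0$, which is impossible.

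(ii) Write $\xi:=x-y$ and $R:=e^{-12}$. For $\kappa\in[0,R]$ and $|\xi|<R$ put
\[
r:=(|\xi|^2+\kappa^2)^{1/2},\qquad l:=\ln(1/r)\ge11.
\]
Define $\beta^\kappa:=(0,\,11\,\xi_2/(r^2l))$ on the half disk $\{|\xi|<R,\ \xi_2>0\}$, and $\beta^\kappa:=0$ elsewhere. Set $\beta:=\beta^0$. We have $|\beta^\kappa|\le11/(|\xi|\ln(1/|\xi|))$, which is square integrable on the half disk. Hence $\beta^\kappa\to\beta$ in $L^2$ as $\kappa\to0$.

Let $L^\kappa$ be the operator of \eqref{sde} with drift $\beta^\kappa$, where $\kappa>0$. Let $\tilde L^\kappa$ be obtained from it by adding the normal drift $\kappa^2/(r^3l)$ on the segment $\{|\xi_1|<R,\ \xi_2=0\}$. The $L^1$-norm of this additional drift tends to zero, because $\kappa^2r^{-3}$ has mass at most $2$ and concentrates at $\xi_1=0$. By Proposition \ref{exist} there are solutions $X^\kappa$ and $\tilde X^\kappa$ for these two operators, starting at $y$. Along a sequence $\kappa\to0$ they converge in law to solutions $X$ and $\tilde X$ of \eqref{sde} with drift $\beta$.

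To distinguish the limits we use
\[
\Phi_\kappa:=\xi_2l-r+\xi_2^2/r,\qquad\Theta_\kappa:=\xi_2l^{11}.
\]
We have $\nabla l=-\xi/r^2$ and $\Delta l=-2\kappa^2/r^4$. In the open half disk,
\[
\Delta(\xi_2l)\ge-4\xi_2/r^2,\qquad\Delta r\le2/r,\qquad\Delta(\xi_2^2/r)\ge2/r-6\xi_2/r^2,\qquad\partial_2\Phi_\kappa\ge l-1.
\]
Therefore, in the open half disk,
\[
\tilde L^\kappa\Phi_\kappa\ge\frac{\xi_2}{r^2}\Big(-10+11\,\frac{l-1}l\Big)\ge0,\qquad
L^\kappa\Theta_\kappa\le\frac{\xi_2}{r^2}\big(-22\,l^{10}+110\,l^9+11\,l^{10}\big)\le0.
\]
On the segment, $\partial_1^2\Phi_\kappa=-\kappa^2/r^3$ and $\partial_2\Phi_\kappa=l$. Hence $\tilde L^\kappa\Phi_\kappa=l/s\ge0$ there, while $L^\kappa\Theta_\kappa=l^{11}/s$.

Let $\chi$ be a smooth function with values in $[0,1]$, supported in $\{|\xi|<R\}$ and equal to $1$ near $\xi=0$. With constants independent of $\kappa$,
\[
\tilde L^\kappa(\chi\Phi_\kappa)\ge-C,\qquad L^\kappa(\chi\Theta_\kappa)\le C+C\ln^{11}(1/|\xi_1|)\,\one_{\{|\xi_1|<R,\ \xi_2=0\}}.
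\]
Let $t<R$. To integrate the last term along $X^\kappa$ up to time $t$, split it at $|\xi_1|=t$ and apply \eqref{kryest} to the part $|\xi_1|<t$. As $\kappa\to0$, the functions $\chi\Phi_\kappa$ and $\chi\Theta_\kappa$ converge uniformly to $\chi\Phi_0$ and $\chi\Theta_0$, which are continuous and vanish at $y$. We obtain
\[
\Ex(\chi\Phi_0)(\tilde X_t)\ge-Ct,\qquad\Ex(\chi\Theta_0)(X_t)\le Ct\ln^{11}(1/t).
\]
Since $\xi_1^2/|\xi|\ge|\xi_1|-\xi_2$, we have $\Phi_0\le\Theta_0-|\xi_1|$. If $X$ and $\tilde X$ had the same law, it would follow that
\[
\Ex\big[\chi(X_t)\,|X^1_t-1|\big]\le Ct\ln^{11}(1/t).
\]
But $X^1-1=\sqrt2\,W^1$ until $X$ leaves the disk, so the left side is at least $c\sqrt t$ for small $t$ and some $c>0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{iff}
Let $n\ge2$, $U=E$ and $p_1,\dots,p_n\in[1,\infty]$. Consider all $a$ satisfying Condition \ref{conda}, and all Borel $b$ whose normal components are nonnegative and locally bounded and whose tangential components lie in $L^{p_k}$ on bounded subsets of the $k$-faces. Equation \eqref{gen} has a solution, unique in law, for all these coefficients and all starting points if and only if
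\[
p_k\ge k\quad\text{for all }k\qquad\text{and}\qquad p_2>2.
\]
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{main}. For necessity take $a=\mathrm{diag}(\one_{\{x_i>0\}})$ and place the examples of Theorem \ref{counter} on the closure of a $k$-face $E_B$. Set $b:=0$ off $\overline{E_B}$ and $b_i:=0$ for $i\notin B$. For a solution starting in $\overline{E_B}$, the coordinates outside $B$ are nonnegative local martingales starting at zero, so they vanish.
\end{proof}

\section{Application to the dynamical wetting model in $(d+1)$-dimension}\label{secapp}

For $B\subset I$ fix a weight $s_B>0$ and a constant symmetric positive definite $B\times B$ matrix $a^B$, extended by zeros to an $n\times n$ matrix. For a continuous function $\varrho\ge0$ on $E$ put
\[
U:=\{\varrho>0\},\qquad\mu:=\varrho\sum_{B\subset I}s_B\lambda_B.
\]
With $e_i$ the $i$-th unit vector, define on $E_B\cap U$
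\begin{align}\label{revcoef}
a:=a^B,\qquad b:=a^B\nabla\ln\varrho+\sum_{i\notin B}\frac{s_{B\cup\{i\}}}{s_B}\,a^{B\cup\{i\}}e_i.
\end{align}
The normal components of $b$ are positive and constant on each face. For $a^B=\mathrm{Id}$ and $s_B=s^{n-\#B}$, equation \eqref{gen} is \eqref{sde} with $\beta=\nabla\ln\varrho$, and the form
\[
\mathcal E(f,g):=\int_E a\nabla f\cdot\nabla g\,d\mu,\qquad f,g\in C_c^2(E),
\]
is the one introduced in \cite{FGV12}.

\begin{condition}\label{condrho}
The measure $\mu$ is finite, $\sqrt\varrho\in H^{1,2}(Q_R(0)\cap E_B)$ for all $R>0$ and $B\ne\varnothing$, and the drift \eqref{revcoef} satisfies Condition \ref{condb} on $U$.
\end{condition}

The last requirement holds whenever $\varrho$ is locally Lipschitz. So Condition \ref{condrho} covers the densities for which \eqref{sde} is solved in \cite{FGV16}, and every strictly positive density allowed for this purpose in \cite{FGV12}.

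\begin{theorem}\label{rev}
Suppose that Condition \ref{condrho} holds. For every $x\in\{\varrho>0\}$, equation \eqref{gen} with the coefficients \eqref{revcoef} has a weak solution, unique in law. It has infinite life time and never reaches $\{\varrho=0\}$. The resulting process is $\mu$-symmetric and is associated with the closure of $(\mathcal E,C_c^2(E))$.
\end{theorem}

\begin{proof}
Existence and uniqueness up to $\zeta$ follow from Theorem \ref{main}. For $f,g\in C_c^2(U)$, integration by parts on each face gives $\mathcal E(f,g)=-\int Lf\,g\,d\mu$, with $Lf\in L^2(\mu)$. So $(\mathcal E,C_c^2(U))$ is closable. Its closure $(\mathcal E,D(\mathcal E))$ is a regular, strongly local Dirichlet form on $L^2(U;\mu)$.

Every $v\in C_c(U)$ that belongs to $H^{1,2}$ on each face lies in $D(\mathcal E)$. Indeed, its extension \eqref{refl} is in $H^{1,2}_{\mathrm{loc}}(\R^B)$ for each $B$, so the mollifications used in Proposition \ref{ito} converge to $v$ in the form norm.

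Put $h_\delta:=\min\{1,(\varrho/\delta-1)^+\}$. For $f\in C_c^2(E)$ we thus have $fh_\delta\in D(\mathcal E)$. On each face,
\[
\varrho\,|\nabla h_\delta|^2\le16\,|\nabla\sqrt\varrho|^2\,\one_{\{\delta<\varrho<2\delta\}},
\]
where the gradients are tangential. Hence $fh_\delta\to f$ in the form norm as $\delta\to0$. So $C_c^2(E)\subset D(\mathcal E)$, and the two closures coincide. Since $\mu$ is finite, cut-off functions at infinity show that $1\in D(\mathcal E)$ and $\mathcal E(1,1)=0$.

By \cite[Chap.~7]{FOT94} the form has an associated conservative $\mu$-symmetric diffusion on $U$. The space $C_c^2(U)$ lies in the domain of its generator. For $\mu$-almost every starting point, this diffusion therefore solves the martingale problem for countably many cut-offs of the functions $x_i$ and $x_ix_l$. So it is a weak solution, and by uniqueness it coincides with ours. In particular, $\zeta=\infty$ almost surely for all starting points outside a $\lambda$-null set $\mathcal N\subset U$.

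Now let $x\in U$ be arbitrary. By Theorem \ref{main}, $\mathbb P_x(t<\zeta,\,X_t\in\mathcal N)=0$ for almost every $t$. For such $t$ the Markov property gives $\mathbb P_x(t<\zeta<\infty)=0$. Let $t\downarrow0$.
\end{proof}

Finally, let $d,N\in\mathbb N$, $I:=\{1,\dots,N\}^d$ and $n:=N^d$. An interface $\phi\in[0,\infty)^I$ is extended by zero to $\mathbb Z^d$, and $E_B$ is the set of interfaces with wet region $B$. Set
\[
\varrho(\phi):=\exp\Big(-\sum_{\{x,y\}}V(\phi_x-\phi_y)\Big),
\]
where the sum runs over the nearest neighbor bonds that meet $I$.

\begin{corollary}\label{wet}
Let $V:\R\to\R$ be symmetric, locally Lipschitz and bounded below, with $\int e^{-V}\,dr<\infty$. Let the pinning weights $s_B$ and the mobility matrices $a^B$ be arbitrary as above. Then the wetting dynamics \eqref{gen}, \eqref{revcoef} has a weak solution from every initial interface, unique in law. It is conservative, and reversible with respect to the Gibbs measure $\mu/\mu(E)$.
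\end{corollary}

\begin{proof}
The density $\varrho$ is positive and locally Lipschitz, so only $\mu(E)<\infty$ needs proof. Given $B$, choose a spanning forest of nearest neighbor bonds that joins each site of $B$ to exactly one site outside $B$. Bound the factors of all other bonds by $\sup e^{-V}$, and take the $\#B$ increments along the forest as new variables. This gives $\int\varrho\,d\lambda_B\le C(\int e^{-V}dr)^{\#B}$. Now apply Theorem \ref{rev}.
\end{proof}

\begin{remark}
The continuity of $V'$ and the square integrability of the force, both assumed in \cite{FGV12}, are not needed. For instance, $V(r)=|r|$ is allowed. For $a^B=\mathrm{Id}$ and $s_B=s^{n-\#B}$, uniqueness in Corollary \ref{wet} can also be reached by the Girsanov method of \cite{GV18}. That method does not apply to correlated noise or to pinning weights without product structure.
\end{remark}

\begin{thebibliography}{ANPS21}\small
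\bibitem[ANPS21]{ANPS21} D.~E.~Apushkinskaya, A.~I.~Nazarov, D.~K.~Palagachev, L.~G.~Softova. Venttsel boundary value problems with discontinuous data. \emph{SIAM J. Math. Anal.} 53 (2021), 221--252.
\bibitem[Caf89]{Ca89} L.~A.~Caffarelli. Interior a priori estimates for solutions of fully non-linear equations. \emph{Ann. of Math.} 130 (1989), 189--213.
\bibitem[CNS84]{CNS84} L.~Caffarelli, L.~Nirenberg, J.~Spruck. The Dirichlet problem for nonlinear second-order elliptic equations I. Monge--Amp\`ere equation. \emph{Comm. Pure Appl. Math.} 37 (1984), 369--402.
\bibitem[CFL93]{CFL93} F.~Chiarenza, M.~Frasca, P.~Longo. $W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients. \emph{Trans. Amer. Math. Soc.} 336 (1993), 841--853.
\bibitem[DKM14]{DKM14} P.~Daskalopoulos, T.~Kuusi, G.~Mingione. Borderline estimates for fully nonlinear elliptic equations. \emph{Comm. Partial Differential Equations} 39 (2014), 574--590.
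\bibitem[EP14]{EP14} H.-J.~Engelbert, G.~Peskir. Stochastic differential equations for sticky Brownian motion. \emph{Stochastics} 86 (2014), 993--1021.
\bibitem[FGV12]{FGV12} T.~Fattler, M.~Grothaus, R.~Vo{\ss}hall. Construction of a finite volume dynamical wetting model with $\delta$-pinning in $(d+1)$-dimension via Dirichlet forms. arXiv:1203.2078.
\bibitem[FGV16]{FGV16} T.~Fattler, M.~Grothaus, R.~Vo{\ss}hall. Construction and analysis of a sticky reflected distorted Brownian motion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 735--762.
\bibitem[FOT94]{FOT94} M.~Fukushima, Y.~Oshima, M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, 1994.
\bibitem[Fun05]{Fu05} T.~Funaki. Stochastic interface models. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1869. Springer, 2005.
\bibitem[GT01]{GT01} D.~Gilbarg, N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
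\bibitem[Gra88]{Gr88} C.~Graham. The martingale problem with sticky reflection conditions, and a system of particles interacting at the boundary. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 24 (1988), 45--72.
\bibitem[GV17]{GV17} M.~Grothaus, R.~Vo{\ss}hall. Stochastic differential equations with sticky reflection and boundary diffusion. \emph{Electron. J. Probab.} 22 (2017), no.~7.
\bibitem[GV18]{GV18} M.~Grothaus, R.~Vo{\ss}hall. Strong Feller property of sticky reflected distorted Brownian motion. \emph{J. Theoret. Probab.} 31 (2018), 827--852.
\bibitem[Kry80]{Kr80} N.~V.~Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.
\bibitem[Kry08]{Kr08} N.~V.~Krylov. \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}. Amer. Math. Soc., 2008.
\bibitem[Kry21]{Kr21} N.~V.~Krylov. Elliptic equations with VMO $a$, $b\in L_d$, and $c\in L_{d/2}$. \emph{Trans. Amer. Math. Soc.} 374 (2021), 2805--2822.
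\bibitem[Saf10]{Sa10} M.~V.~Safonov. Non-divergence elliptic equations of second order with unbounded drift. \emph{Amer. Math. Soc. Transl. Ser. 2} 229 (2010), 211--232.
\bibitem[Sim97]{Si97} L.~Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.
\bibitem[SV79]{SV79} D.~W.~Stroock, S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\end{thebibliography}
\end{document}
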